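\documentclass[a4paper,USenglish]{scrartcl}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\p}{\mathsf{P}}
\newcommand{\sP}{\mathsf{\#P}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\coRP}{\mathsf{coRP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\BQP}{\mathsf{BQP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\CeP}{\mathsf{C_=P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pn}[1]{\textnormal{\textsc{#1}}}
\newcommand{\problem}[3]{
\vspace{\topsep}
\noindent\fbox{\begin{minipage}{.8\textwidth}
\pn{#1}\\
\textbf{Input:} #2\\
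\textbf{Problem:} #3
\end{minipage}}
\vspace{\topsep}
}

\title{Zero tests versus counting: Intermediate problems in the counting hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deciding whether a permanent vanishes, or whether a monomial is absent from an arithmetic formula, is complete for $\CeP$. We show that these problems are not $\sP$-hard, even for adaptive randomized or quantum reductions, unless the counting hierarchy collapses to $\p^\PP$. A worst-case to average-case reduction for them would cause the same collapse. We also give oracle separations for the monomial, degree and sign problems on circuits of exponential degree.
\end{abstract}

\section{Introduction}

Many quantities that are hard to compute are also hard to compare with zero, and the class $\CeP$ describes this second difficulty. Fournier, Malod and Mengel~\cite{FMM} proved that \pn{ZMC}, the problem of deciding whether a monomial has coefficient $0$ in a circuit, is $\CeP$-complete when the formal degree is polynomially bounded. The same holds for the vanishing of integer permanents, of quantum acceptance probabilities~\cite{FGHP} and of characters of symmetric groups~\cite{IPP}. Completeness leaves a basic question open: is the zero test as hard as computing the value? There are reasons to think so. The class $\BPP^{\CeP}$ contains the polynomial hierarchy~\cite{TO,Tarui}, and Koiran and Perifel~\cite{KP} showed that \pn{ZMC} is $\sP$-hard under strong nondeterministic reductions. In the other direction, Green~\cite{Green} gave an oracle relative to which there is no deterministic reduction. To our knowledge, no collapse was known to follow from such a reduction.

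Our main result is that $\PP\subseteq\BPP^{\CeP}$, and even $\PP\subseteq\BQP^{\CeP}$, implies $\CH=\p^\PP$. Unless the counting hierarchy collapses in this way, we thus have
\[\PH\subsetneq\BPP^{\CeP}\subsetneq\BPP^{\PP}.\]
We obtain the same collapse if a $\CeP$-hard problem has a worst-case to average-case reduction to any problem of $\CeP$. So Lipton's theorem on the permanent~\cite{Lipton} is unlikely to have an analog for its vanishing. The corresponding results for $\NP$ in~\cite{FF,BT} concern non-adaptive reductions. Here the reduction may be adaptive and the distribution is arbitrary.

The proof is short and builds on Toda's theorem~\cite{Toda}. Green, K\"obler, Regan, Schwentick and Tor\'an~\cite{GKRST} showed that counting modulo a fixed integer is a useless oracle for $\p^{\sP}$. When the modulus varies with the query, one recovers the full power of $\sP$~\cite{KT}. Our observation is that a single small prime answers \emph{most} zero tests correctly, and that self-correction removes the remaining errors.

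The argument also applies to circuits of exponential degree, as long as their coefficients have few prime factors. For unrestricted circuits, \pn{ZMC} is only known to be $\CeP$-hard and in $\coRP^\PP$~\cite{FMM}. We show that, relative to an oracle, neither bound is tight under randomized Turing reductions.

Finally, we consider the problems \pn{DegSLP} and \pn{PosSLP} of Allender et al.~\cite{ABKM}, which ask for the degree of a polynomial and the sign of an integer given by a circuit. The first is in $\coRP^\PP$ by Kayal and Saha~\cite{KS} and the second is in $\BPP^\PP$ by Meiburg~\cite{Meiburg}. Neither is known to be $\NP$-hard, although B\"urgisser and Jindal~\cite{BJ} derive hardness of \pn{PosSLP} from a conjecture on radicals. We show that algebrizing techniques~\cite{AW} can neither place these problems in $\PP$ nor prove them $\NP$-hard. The results on unrestricted circuits are oracle results only, and we do not determine the unrelativized complexity of these three problems.

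\section{Preliminaries}

\subparagraph*{Complexity classes}

The class $\GapP$ consists of the differences of two $\sP$ functions. It is closed under uniform exponential sums and polynomial products~\cite{FFK}. A language is in $\CeP$ if it is the zero set of a $\GapP$ function. The counting hierarchy $\CH$ is the union of $\PP,\PP^\PP,\ldots$, and $\p^\PP=\p^{\sP}$.

A \emph{bounded-error machine} is a polynomial-time probabilistic or quantum oracle machine, in the second case with Hadamard and Toffoli gates. We will need the following facts.

\begin{lem}\cite[Lemma~2.3]{FMM}\label{lem:second}
$\PP^\PP\subseteq\PP^{\CeP}$.
\end{lem}

\begin{lem}\cite{FR}\label{lem:FR}
The acceptance probability of a polynomial-time probabilistic or quantum oracle machine is $G(x)/2^{t(|x|)}$, where $t$ is a polynomial and $G$ is a $\GapP$ function relative to the same oracle. The machines defining $G$ do not depend on the oracle.
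\end{lem}

\begin{lem}\cite{BBBV}\label{lem:hybrid}
Suppose that a probabilistic or quantum machine makes $T$ queries to $B$. Let $\delta$ be the probability that a uniformly chosen query, when measured, lies in the symmetric difference $B\triangle B'$. Replacing $B$ by $B'$ changes the probability of any set of outputs by at most $2T\sqrt\delta$.
\end{lem}

\subparagraph*{Arithmetic circuits}

Circuits have gates $+$ and $\times$, and their inputs are variables or $-1$. As in~\cite{FMM}, the restriction to polynomial formal degree is expressed by \emph{multiplicatively disjoint} circuits, in which the arguments of each product are computed by disjoint subcircuits. Exponents are written in binary.

We use two standard identities. If $G$ is univariate and both $\deg G$ and $e$ are less than $q-1$, then in $\F_q$
\begin{equation}\label{eq:coeff}
[X^e]\,G=-\sum_{\beta\in\F_q^*}G(\beta)\beta^{-e}.
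\end{equation}
A Kronecker substitution extends this to several variables (see~\cite{KS}). Conversely, Boolean sums are coefficients. If $\deg G\le e=2^k-1$, then
\begin{equation}\label{eq:sum}
G(0)+G(1)=[X^e]\ G(X)\Bigl(X^e+\prod_{j<k}(1+X^{2^j})\Bigr).
\end{equation}

\subparagraph*{Oracles}

These definitions are only needed in Sections~\ref{sec:large} and~\ref{sec:deg}. For $w\in\{0,1\}^n$, let $\mu_w=\prod_iU_i^{w_i}V_i^{1-w_i}$. An \emph{extension} of degree $r\in\{1,2\}$ of a language $A$ is a sequence $\tilde A$ of integer polynomials $\tilde A_n(U_1,V_1,\ldots,U_n,V_n)$ such that:
\begin{itemize}
\item $\tilde A_n$ is homogeneous of degree $r$ in each pair $(U_i,V_i)$,
\item the coefficient of $\mu_w^r$ is $1$ if $w\in A$ and $0$ otherwise,
\item all coefficients have at most $2^n$ bits.
\end{itemize}
Setting $V_i=1-U_i$ gives a low-degree extension of $A$ over every finite field, as in~\cite{AW}. The only extension of degree $1$ is $\hat A_n=\sum_{w\in A\cap\{0,1\}^n}\mu_w$. A machine with oracle $\tilde A$ may evaluate the $\tilde A_n$ over finite fields, and a circuit with oracle $\tilde A$ may use them as gates.

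\section{Zero tests and counting}\label{sec:main}

We start with the problem that motivated this work.

\problem{ZMC}{Arithmetic circuit $C$, monomial $m$.}{Is the coefficient of $m$ in the output of $C$ equal to $0$?}

For multiplicatively disjoint circuits it is $\CeP$-complete~\cite[Theorem~3.1]{FMM}, so we state our results for this class. The next definition describes worst-case to average-case reductions.

\begin{defi}
A language $L$ \emph{reduces robustly} to $B$ if there are a polynomial $q$, distributions $D_n$ on words of length at most $q(n)$, and a bounded-error machine $R$ with the following property. For every $n$ and every $B'$ with $D_n(B\triangle B')\le1/q(n)$, the machine $R^{B'}$ decides $L$ on words of length $n$ with error at most $1/3$.
\end{defi}

The distributions need not be samplable.

\begin{thm}\label{thm:main}
Each of the following assumptions implies $\CH=\p^\PP$:
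\begin{enumerate}
\item $\PP\subseteq\BQP^{\CeP}$,
\item some $\CeP$-hard language reduces robustly to a language of $\CeP$.
\end{enumerate}
\end{thm}

We prove this in three steps. The first is the modulus amplification of~\cite{Toda,BeT,GKRST}. We include the proof because we need it uniformly in the prime. For $g\in\GapP$ and a prime $\ell$, let $Z_\ell(g)=\{z\mid g(z)\equiv0\bmod\ell\}$.

\begin{lem}\label{lem:toda}
Let $g\in\GapP$ and let $M$ be a nondeterministic polynomial-time oracle machine. Given $x$ and a prime $\ell$ in unary, the number of accepting paths of $M^{Z_\ell(g)}$ on $x$ can be computed in $\FP^{\sP}$.
\end{lem}

\begin{proof}
We may assume that $M$ guesses $t$ bits and makes $t$ queries. Let $k=t+1$ and
\[P(u)=\sum_{j=k}^{2k-1}\binom{2k-1}{j}u^j(1-u)^{2k-1-j}.\]
Then $u^k$ divides $P$ and $(1-u)^k$ divides $1-P$. By Fermat's little theorem, $\chi(z)=P(1-g(z)^{\ell-1})$ is congruent modulo $\ell^k$ to $1$ if $z\in Z_\ell(g)$, and to $0$ otherwise.

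For a guess $y$ and a sequence of answers $a\in\{0,1\}^t$, let $z_1,\ldots,z_t$ be the resulting queries. Consider
\[\sum_{(y,a)\text{ accepting}}\ \prod_{i=1}^t\bigl(a_i\chi(z_i)+(1-a_i)(1-\chi(z_i))\bigr).\]
Since $\ell$ is unary, this is a $\GapP$ function of $(x,1^\ell)$. Modulo $\ell^k$, the product is $1$ if all answers are correct and $0$ otherwise. The sum is thus congruent to the number of accepting paths, which is less than $\ell^k$.
\end{proof}

The second step shows that one prime suffices for a robust reduction.

\begin{prop}\label{prop:low}
If $L$ reduces robustly to a language of $\CeP$, then $\sP^L\subseteq\FP^{\sP}$. In particular $\PP^L\subseteq\p^\PP$.
\end{prop}

\begin{proof}
Let $q$, $D_n$ and $R$ define a robust reduction to $B=\{z\mid g(z)=0\}$, with $g\in\GapP$. Choose a polynomial $r$ with $|g(z)|\le2^{r(|z|)}$. We may assume that $q$ and $r$ are positive and nondecreasing. Set $B_\ell=Z_\ell(g)$. A word $z$ lies in $B\triangle B_\ell$ only if $g(z)$ is a nonzero multiple of $\ell$, which happens for at most $r(|z|)$ primes.

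Let $f\in\sP^L$ and let $x$ be an input. Choose $N$ polynomial in $|x|$ so that the machine for $f$ guesses at most $N$ bits and makes at most $N$ queries, each of length at most $N$. Let $\Lambda$ consist of the first $3(N+1)\,q(N)\,r(q(N))$ primes. These primes are polynomially bounded. For every $n\le N$,
\[\frac1{|\Lambda|}\sum_{\ell\in\Lambda}D_n(B\triangle B_\ell)\le\frac{r(q(N))}{|\Lambda|}\le\frac1{3(N+1)\,q(n)}.\]
Call $\ell$ \emph{good} if $D_n(B\triangle B_\ell)\le1/q(n)$ for all $n\le N$. By Markov's inequality and a union bound, at least two thirds of the primes in $\Lambda$ are good. For a good prime, $R^{B_\ell}$ decides $L$ on \emph{all} words of length at most $N$.

Simulate the machine for $f$ on a guess $y$, answering each query by the majority of $O(N)$ runs of $R^{B_\ell}$. Let $\pi_\ell(y)$ be the probability that the simulation accepts. If $\ell$ is good, we can make the error per query at most $2^{-2N-2}$. Then $\pi_\ell(y)$ is within $2^{-N-2}$ of the true outcome, $0$ or $1$, and
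\[\Bigl|f(x)-\sum_y\pi_\ell(y)\Bigr|\le\frac14.\]
For every $\ell$, good or not, Lemma~\ref{lem:FR} shows that $\sum_y\pi_\ell(y)$ is a $\GapP^{B_\ell}$ function divided by a known power of two. Lemma~\ref{lem:toda} computes it in $\FP^{\sP}$. We do this for all $\ell\in\Lambda$, round the results to the nearest integer and output the majority value.
\end{proof}

The third step is that reductions from counting can always be made robust.

\begin{lem}\label{lem:robust}
If $\PP\subseteq\BQP^B$, then every $L\in\PP$ reduces robustly to $B$.
\end{lem}

\begin{proof}
By~\cite{Valiant}, deciding $L$ at length $n$ reduces to computing polynomially many permanents of $0$-$1$ matrices. We pad these to a common size $k$, polynomial in $n$. By Chinese remaindering it suffices to compute them modulo the primes in the set $\Pi$ of the first $k^2$ primes above $k+1$.

We now use Lipton's self-reduction~\cite{Lipton}. Let $X$ be a matrix over $\F_p$ and let $Y$ be uniformly random. The permanent of $X$ can be interpolated from those of $X+jY$ for $1\le j\le k+1$, and each of these matrices is uniform. Thus $L$ is decided with a polynomial number $c$ of calls, each asking for the permanent of a uniform $k\times k$ matrix over some $\F_p$ with $p\in\Pi$.

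By assumption, a bounded-error machine $S^B$ answers such calls with error at most $1/(6c)$. Say that it makes $T$ queries. Define $D_n$ by choosing $p\in\Pi$ and a matrix over $\F_p$ uniformly, running $S^B$, and measuring a uniformly chosen query. Suppose that $D_n(B\triangle B')\le\delta$. Conditioning on $p$ increases this probability by a factor of at most $|\Pi|$. By Lemma~\ref{lem:hybrid} and concavity of the square root, $S^{B'}$ then fails on a uniform matrix over $\F_p$ with probability at most
\[\frac1{6c}+2T\sqrt{|\Pi|\delta}.\]
For $\delta\le1/(144c^2T^2|\Pi|)$ this is at most $1/(3c)$, so all calls succeed with probability at least $2/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under the first assumption, apply Lemma~\ref{lem:robust} with a $\CeP$-complete language $B$. Proposition~\ref{prop:low} then gives $\PP^\PP\subseteq\p^\PP$. Under the second, Proposition~\ref{prop:low} gives $\PP^{\CeP}\subseteq\p^\PP$, and Lemma~\ref{lem:second} yields the same inclusion. If one level of $\CH$ is contained in $\p^\PP$, the next is contained in $\PP^{\p^\PP}=\PP^\PP\subseteq\p^\PP$. The result follows by induction.
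\end{proof}

The other strict inclusion stated in the introduction follows from known results. If $\CeP\subseteq\PH$, then $\PP^\PP\subseteq\PP^{\PH}\subseteq\p^\PP$ by Lemma~\ref{lem:second} and~\cite{Toda}.

The proof above does not really depend on the degree of the circuits, and it also applies to the following problem.

\problem{DegSLP}{Arithmetic circuit $C$, integer $d$ in binary.}{Does the output of $C$ have total degree at most $d$?}

The \emph{relevant coefficient} of a \pn{ZMC} instance is the coefficient of $m$. For \pn{DegSLP} it is any one nonzero coefficient of maximal degree, or $0$ if there is none.

\begin{prop}\label{prop:general}
Suppose that a bounded-error machine computes the permanent with oracle \pn{ZMC} or \pn{DegSLP} for general circuits. Suppose also that in all its queries the relevant coefficient is $0$ or has polynomially many distinct prime factors. Then $\CH=\p^\PP$.
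\end{prop}

\begin{proof}
Let $B$ be the oracle and let $B_\ell$ be the same problem with circuits read modulo $\ell$. The distributions of Lemma~\ref{lem:robust} are supported on queries of the machine. Each of these lies in $B\triangle B_\ell$ for only polynomially many $\ell$. The proof of Proposition~\ref{prop:low} therefore applies once we can decide $B_\ell$ with exponentially small error, in time polynomial in the input length and $\ell$, with oracle $Z_\ell(g)$ for a fixed $g\in\GapP$.

Apply~\eqref{eq:coeff} in a large enough field of characteristic $\ell$, which can be constructed within this time~\cite{Shoup}. Write the summands in a basis containing $1$ and add their coordinates at $1$ as integers. This gives a $\sP$ function $g_0(C,m,1^\ell)$ congruent to the coefficient of $m$, and settles \pn{ZMC}.

For \pn{DegSLP}, sum $g_0(C,m,1^\ell)^{\ell-1}$ over the monomials $m$ with $d<\deg m\le2^{|C|}$ that are sent to $0$ by a random hash function. Modulo $\ell$, this counts the monomials of this kind that occur in $C\bmod\ell$. It is always $0$ if the degree modulo $\ell$ is at most $d$. Otherwise it is $1$ with inverse polynomial probability~\cite{VV}, and repetition reduces the error.
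\end{proof}

\section{Large coefficients}\label{sec:large}

A general circuit can have coefficients divisible by all small primes, and then the previous section does not apply. We now show that, relative to an oracle, such coefficients do add power, though not enough to count.

Consider circuits with gates $\hat A_n$. The \emph{oracle degree} of an input gate is $0$. At a $+$-gate it is the maximum of the oracle degrees of the arguments, at a $\times$-gate their sum, and at an oracle gate their sum plus one. Let $\pn{ZMC}^A$ be \pn{ZMC} for these circuits, with a bound $d$ on the oracle degree given in unary. The next proposition shows that this is a faithful relativization, for which the upper bounds of~\cite{FMM} still hold.

\begin{prop}\label{prop:rel}
For every $A$, the problem $\pn{ZMC}^A$ is $\CeP^A$-hard and in $\coRP^{\PP^A}$. For multiplicatively disjoint circuits, with oracle gates treated as products, it is in $\CeP^A$. If $A\in\p$, it is polynomial-time many-one equivalent to \pn{ZMC}.
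\end{prop}

\begin{proof}
By guessing the queries and answers, we write a $\GapP^A$ function as a Boolean sum of a circuit with no nested oracle gates. Hardness follows from~\eqref{eq:sum}.

The coefficient $F(A)$ of $m$ is a polynomial of degree at most $d$ in the bits of $A$ at lengths up to $|C|$. M\"obius inversion gives
\[F(A)=\sum_{S\subseteq A,\ |S|\le d}\ \sum_{T\subseteq S}(-1)^{|S\setminus T|}F(T),\]
where $S$ consists of words of these lengths. Here $F(T)$ is a coefficient of an ordinary circuit, obtained by replacing each oracle gate by a sum of at most $d$ products.

This replacement preserves multiplicative disjointness. In that case $F(T)$ is a $\GapP$ function by the proof of~\cite[Theorem~3.1]{FMM}, so $F(A)$ is in $\GapP^A$. In general, \eqref{eq:coeff} shows that $F(A)$ is congruent to a $\sP^A$ function modulo any large enough prime. As $F(A)$ has at most exponentially many bits, a random prime of polynomial length tests whether it vanishes. Finally, if $A\in\p$, we encode $S$ and $T$ by Boolean variables, arithmetize the conditions on them and apply~\eqref{eq:sum}.
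\end{proof}

\begin{thm}\label{thm:between}
There is an oracle $A$ such that $\BPP^{\CeP^A}\subsetneq\BPP^{\pn{ZMC}^A}\subsetneq\BPP^{\PP^A}$.
\end{thm}

A \emph{zero-test tree} over a field $K$ is a decision tree whose nodes ask whether a polynomial vanishes at the input. Its \emph{cost} is the largest sum of degrees along a path. The next lemma adapts Smolensky's dimension argument~\cite{Smolensky} to such trees.

\begin{lem}\label{lem:dim}
Let $\Omega\subseteq\{0,1\}^N$ be the disjoint union of $\Omega_0$ and $\Omega_1$. Let $W_0\subseteq\cdots\subseteq W_D$ be subspaces of $K^\Omega$ with $x_iW_a\subseteq W_{a+1}$ for every variable $x_i$ and $a<D$. Suppose that no nonzero function of $W_D$ vanishes on all of $\Omega_0$ or on all of $\Omega_1$. Then every zero-test tree of cost at most $D$ misclassifies at least $\dim W_0$ points of $\Omega$.
\end{lem}

\begin{proof}
Let $W_a(S)$ be the space of functions in $W_a$ that vanish outside $S$. Suppose that a polynomial $P$ of degree $d$ splits $S$ into its zeros $S'$ and its nonzeros $S''$. Multiplication by $P$ maps $W_a(S)$ into $W_{a+d}(S'')$ with kernel $W_a(S')$. Hence
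\[\dim W_a(S)\le\dim W_{a+d}(S')+\dim W_{a+d}(S'').\]
By induction, $\dim W_0\le\sum_S\dim W_D(S)$, where $S$ ranges over the sets of points reaching the leaves. If a leaf outputs $b$, restriction embeds $W_D(S)$ into $K^{S\cap\Omega_{1-b}}$. So $\dim W_D(S)$ is at most the number of errors at that leaf.
\end{proof}

As a first application, let $n=2h+1$ and let $K$ have characteristic other than $2$. Write $\mathcal P_j$ for the functions of degree at most $j$ on $\{0,1\}^n$. If $u\in\mathcal P_h$ vanishes on all points of one parity, then $u=\pm u\prod_i(1-2x_i)$. In the basis of the products $\prod_{i\in I}(1-2x_i)$, the left side uses only sets with $|I|\le h$ and the right side only sets with $|I|>h$. Thus $u=0$. Taking $W_a=\mathcal P_{h-D+a}$, we find that the number of errors of a tree of cost $D$ for parity is at least
\begin{equation}\label{eq:parity}
\dim\mathcal P_{h-D}\ge2^{n-1}\bigl(1-2D/\sqrt n\bigr).
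\end{equation}
Over $\mathbb Q$ a similar bound can be derived from~\cite{ABFR}. Our second application depends on the size of the numbers involved.

\begin{lem}\label{lem:weights}
Let $s$ be even and large, $n=s^6+1$ and $t=s^{14}$. For $x^{(0)},\ldots,x^{(s-1)}\in\{0,1\}^n$ and $y\in\{0,1\}^t$, let
\[\lambda(x)=\sum_{j<s}2^j|x^{(j)}|,\qquad L(x,y)=\lambda(x)-2^s\bigl(|y|-t/2\bigr),\]
where $|\cdot|$ counts the ones. Consider zero-test trees of cost at most $s$ whose polynomials have integer coefficients and absolute value at most $2^{s-1}$ on Boolean inputs. There is a set $\Omega$ such that every such tree errs on a fraction at least $1/2-o(1)$ of $\Omega$ in deciding whether $L=0$.
\end{lem}

\begin{proof}
Choose a prime $p$ with $2^{s-1}<p<2^s$ and let $\Omega_b=\{L=bp\}$ for $b\in\{0,1\}$. Reading the tests in $\F_p$ does not change their answers, so we work over $\F_p$.

Let $X_b=\{x\mid\lambda(x)\equiv bp\bmod2^s\}$. This condition prescribes the parity of each block in terms of the earlier blocks, so $|X_b|=2^{s(n-1)}$. The set $\Omega_b$ consists of the pairs with $x\in X_b$ and $|y|=t/2+(\lambda(x)-bp)/2^s$. This weight lies between $t/2$ and $t/2+n$. In particular $|\Omega_b|\le\omega:=2^{s(n-1)}\binom t{t/2}$.

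Let $H_j$ be the span of the products of at most $j$ differences $y_i-y_{i'}$ on disjoint pairs of indices. Put $k=t/2-n$. Appendix~\ref{app:slices} proves the following for $j\le k$:
\begin{enumerate}
\item $y_iH_j\subseteq H_{j+1}+|y|H_{j+1}+|y|^2H_{j+1}$,
\item $\dim H_j=\binom tj$, and $H_j$ restricts injectively to each slice $|y|=w$ with $k\le w\le t-k$.
\end{enumerate}
Write $n=2h+1$. For $0\le a\le s$, let $W_a$ be the restriction to $\Omega=\Omega_0\cup\Omega_1$ of
\[\mathcal P_{h-2(s-a)}^{\otimes s}\otimes H_{k-s+a}.\]
On all of $\Omega$ we have $|y|=t/2+2^{-s}\lambda(x)$ in $\F_p$. With the first property, this shows that each variable maps $W_a$ into $W_{a+1}$.

Suppose that $\sum_iu_i(x)v_i(y)$ vanishes on $\Omega_b$, where $u_i\in\mathcal P_h^{\otimes s}$ and the $v_i$ form a basis of $H_k$. By the second property, each $u_i$ vanishes on $X_b$. Fix admissible values for all blocks but the last. Then $u_i$ vanishes on one parity class of the last block, hence on all its values. Repeating this from the last block to the first gives $u_i=0$.

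So Lemma~\ref{lem:dim} applies, and restriction to $\Omega$ loses no dimension. We use~\eqref{eq:parity} and
\[\binom t{t/2-r}\Big/\binom t{t/2}=\prod_{i=1}^r\Bigl(1-\frac{2i-1}{t/2+i}\Bigr)\ge1-\frac{2r^2}t.\]
The number of errors is therefore at least
\[\dim W_0\ge\omega\Bigl(1-\frac{4s^2}{\sqrt n}\Bigr)\Bigl(1-\frac{2(n+s)^2}t\Bigr)=(1-o(1))\,\omega.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:between}]
The inclusions follow from Proposition~\ref{prop:rel}. We build $A$ in stages. Each stage defeats one machine at a new, large length, and freezes all words that the machine and its oracle queries can reach.

With its coins fixed, a machine with oracle $\pn{ZMC}^A$ is a zero-test tree over $\mathbb Q$ of polynomial cost in the bits of $A$. Apply~\eqref{eq:parity} to the $2^\kappa-1$ nonzero words of length $\kappa$ and average over the coins. For some choice of these bits, the machine gets the parity of $|A\cap\{0,1\}^\kappa|$ wrong with probability more than $1/3$. This parity is computable in $\p^{\PP^A}$, which gives the second separation.

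For the first, let $s=2^\kappa$ and use words $(c,j,i)$ whose three parts have $1$, $\kappa$ and $14\kappa$ bits. Store $x^{(j)}_i$ at $(0,j,i)$ and $y_i$ at $(1,0,i)$, and leave the other words out of $A$. In $\hat A_{1+15\kappa}$, set the $U$-variable of $c$ to $-2^s$, the $U$-variable of the $r$-th bit of $j$ to $2^{2^r}$, and all other variables to $1$. The value is $\lambda(x)-2^s|y|$. So one query to $\pn{ZMC}^A$, of size polynomial in $\kappa$, decides whether $L=0$.

A $\CeP^A$ query tests an integer polynomial in the bits of $A$ of degree $\kappa^{O(1)}$, with values bounded by $2^{\kappa^{O(1)}}$. By Lemma~\ref{lem:weights} and averaging, every $\BPP^{\CeP^A}$ machine fails for some $(x,y)$.
\end{proof}

\section{Degree and sign}\label{sec:deg}

We return to \pn{DegSLP}, together with the following problem.

\problem{PosSLP}{Arithmetic circuit $C$ without variables.}{Is the output of $C$ positive?}

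We write $\pn{DegSLP}^{\tilde A}$ and $\pn{PosSLP}^{\tilde A}$ for the versions with gates $\tilde A_n$, with no restriction on the oracle degree. Such circuits still have exponentially bounded degree and coefficient length. The reduction from \pn{DegSLP} to \pn{PosSLP} in~\cite{ABKM} substitutes rapidly growing integers for the variables and uses only these bounds, so it holds for every $\tilde A$. The upper bounds of~\cite{ABKM,KS} also carry over, since they only evaluate the circuit over finite fields. We first show that such methods cannot reach $\PP$.

\begin{thm}\label{thm:notPP}
There is an oracle $A$ such that none of $\pn{ZMC}^A$, $\pn{DegSLP}^{\hat A}$ and $\pn{PosSLP}^{\hat A}$ is in $\PP^{\hat A}$.
\end{thm}

\begin{proof}
We use the communication argument of~\cite{AW} and a discrepancy bound in the spirit of~\cite{GHR,HHL}. Let $s=2^\kappa$ and $R=2^s$. For $a,b\in\mathbb Z^s$, define $a*b\in\mathbb Z^s$ by $(a*b)_k=\sum_{i+j=k}a_ib_j$ for $0\le k<s$. For $c\in\{0,1\}$, let $\nu_c$ be the following distribution. The integer vectors $a,b\in[0,R)^s$ and $u\in[0,R^4)^s$ are uniform, and
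\[v=u+a*b+(0,\ldots,0,c).\]

Store the binary digits of these vectors in $A$, at words of one length $O(\kappa)$ that name a vector, a coordinate and a digit position. Substituting bits, powers $X^{2^r}$ and powers $2^{2^r}$ into $\hat A$ gives $a(X)=\sum_ia_iX^{s-1-i}$, and likewise $b(X)$, $u(X)$ and $v(X)$. So a circuit of size polynomial in $\kappa$ and oracle degree $2$ computes
\[f=a(X)b(X)+X^{s-1}\bigl(u(X)-v(X)\bigr).\]
Under $\nu_c$, this is $-cX^{s-1}$ plus terms of lower degree with coefficients in $[0,sR^2]$. Thus $c$ is determined by the coefficient of $X^{s-1}$, by the degree, and by the sign of $X^{s-1}+2f$ at $X=R^4$. It suffices to show that no $\PP^{\hat A}$ machine running in time $T=\kappa^{O(1)}$ determines $c$ for large $\kappa$. The oracle is then built in stages.

Each oracle answer is a function of $(a,u)$ plus a function of $(b,v)$. Sum over the computation paths and over the values of these contributions. This writes the number of accepting paths minus the number of rejecting paths as a sum of $2^{O(T)}$ terms $F(a,u)G(b,v)$ with $|F|,|G|\le1$. If the machine is correct, the expectations of this sum under $\nu_0$ and $\nu_1$ differ by at least $1$. We show that they differ by $2^{-\Omega(s)}$ for each term, a contradiction.

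We may take $F=0$ for $u\notin[0,R^4)^s$ and $G=0$ for $v\notin[0,R^4+sR^2)^s$. Write $e(\xi)=e^{2\pi i\xi}$ and
\[F_a(\theta)=\sum_uF(a,u)e(\theta\cdot u),\qquad G_b(\theta)=\sum_vG(b,v)e(-\theta\cdot v).\]
By Fourier inversion, the difference of the expectations is
\[R^{-4s}\int_{[0,1]^s}\bigl(1-e(\theta_{s-1})\bigr)\,\Ex_{a,b}\bigl[F_a(\theta)G_b(\theta)e(\theta\cdot(a*b))\bigr]\,d\theta.\]
Let $\rho(\theta)\le1$ be the operator norm of the matrix $\bigl(R^{-s}e(\theta\cdot(a*b))\bigr)_{a,b}$. By Cauchy--Schwarz and Parseval, the difference has absolute value at most
\[(1+s/R^2)^{s/2}\,\sup_\theta|1-e(\theta_{s-1})|\,\rho(\theta).\]
The first factor is at most $2$. Let $\|\cdot\|$ denote the distance to $\mathbb Z$. If $\|\theta_{s-1}\|<2/R$, then $|1-e(\theta_{s-1})|\le4\pi/R$.

Suppose now that $\|\theta_{s-1}\|\ge2/R$. Summing the fourth powers of the singular values gives
\[\rho(\theta)^4\le\Ex_{a,a'}\prod_{j<s}\varphi(\xi_j)^2,\qquad\xi_j=\sum_{i<s-j}\theta_{i+j}(a_i-a_i'),\]
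where $\varphi(\xi)=\bigl|\frac1R\sum_{0\le\beta<R}e(\beta\xi)\bigr|\le\min\{1,1/(2R\|\xi\|)\}$. Fix $a'$ and reveal $a_0,a_1,\ldots$ in turn. The number $\xi_{s-1-i}$ is $\theta_{s-1}a_i$ plus a quantity already known. Of two consecutive values of $a_i$, at least one gives $\|\xi_{s-1-i}\|\ge1/R$. So the corresponding factor has conditional expectation at most $\frac12(1+\frac14)=\frac58$. Hence $\rho(\theta)\le(5/8)^{s/4}$.
\end{proof}

We now turn to hardness. By~\eqref{eq:sum}, testing a coefficient of a circuit with gates $\tilde A_n$ is $\CeP^A$-hard for every extension $\tilde A$. The degree and the sign behave differently.

\begin{thm}\label{thm:notNP}
There are a language $A$ and an extension $\tilde A$ of degree $2$ such that
\[\NP^A\not\subseteq\BPP^{\tilde A,\,\pn{PosSLP}^{\tilde A}}.\]
The same holds with $\pn{DegSLP}^{\tilde A}$ in place of $\pn{PosSLP}^{\tilde A}$.
\end{thm}

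\begin{proof}
By the reduction above it suffices to treat \pn{PosSLP}. We diagonalize for the language $\{1^n\mid A\cap\{0,1\}^n\ne\emptyset\}$. Fix a machine with polynomial running time $T\ge n$ and a large $n$, and fix $\tilde A$ at all other lengths.

Let $J$ be the real span of the $E=3^n-2^n$ monomials of degree $2$ in each pair of variables, other than the $\mu_w^2$. We will take $\tilde A_n=r$ or $\tilde A_n=\mu_w^2+r$, for an integer point $r\in J$. As in~\cite{AW}, we pass between the two cases with a form $u=\sum_{w'}u_{w'}\mu_{w'}$ such that $u_w=1$. Then $u\mu_w\in\mu_w^2+J$, and $u$ vanishes at a point $z$ exactly when its coefficient vector is orthogonal to $\mu(z)=(\mu_{w'}(z))_{w'}$.

Call $w$ \emph{far} from real points $z_1,\ldots,z_t$ if the unit vector $e_w$ has squared distance at least $1/2$ from the span of the $\mu(z_i)$. The squared projections of the $e_w$ onto this span sum to at most $t$, so all but at most $2t$ words are far. If $w$ is far, rescaling the component of $e_w$ orthogonal to the span gives a form $u$ that vanishes at all $z_i$, with $u_w=1$ and Euclidean norm at most $\sqrt2$.

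\emph{Choosing a box.} Consider a circuit without variables, of description length at most $T$, and set $\tilde A_n=r\in J$. Let $z_1(r),\ldots,z_t(r)$ be the arguments of its $\tilde A_n$-gates, in topological order. These arguments and the output are polynomials in $r$ of degree $2^{n^{O(1)}}$. The word $w$ is far from these points if and only if, for all $I\subseteq\{1,\ldots,t\}$,
\[2\operatorname{Gram}\bigl(e_w,(\mu(z_i(r)))_{i\in I}\bigr)-\operatorname{Gram}\bigl((\mu(z_i(r)))_{i\in I}\bigr)\ge0,\]
where $\operatorname{Gram}$ is the Gram determinant. Take these polynomials and the outputs, for all circuits, words $w$ and sets $I$. Let $\Phi$ be the product of those that are not identically zero. Its degree is at most some $\Delta=2^{n^{O(1)}}$.

Let $K=2^{T^2}$ and $R=2E\Delta^2(K+5)$. On $[-R,R]^E$, Markov's inequality for polynomials bounds each partial derivative of $\Phi$ by $\Delta^2\max|\Phi|/R$. So $\Phi$ has no zero on a subcube $Q$ of side $K+5$ containing a maximum of $|\Phi|$. On $Q$, the sign of each circuit and its set of far words are therefore constant. Choose a box $Q_0\subseteq Q$ with $K$ consecutive integers in each coordinate, at distance at least $2$ from the boundary of $Q$. Its points have coordinates of at most $2^n$ bits.

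\emph{Sign queries.} Fix a circuit and one of its far words $w$. We claim that for $r\in Q_0$ and $\tilde A_n=\mu_w^2+r$, the circuit has the same sign as on $Q$. Let $z_1',\ldots,z_t'$ be the arguments of its $\tilde A_n$-gates in this computation. We show by induction on $j$ that $w$ is far from $z_1',\ldots,z_j'$. This is clear for $j=0$.

If it holds for $j$, take the corresponding form $u$ and let $r'=\mu_w^2+r-u\mu_w$. Then $r'\in Q$, and $r'$ agrees with $\tilde A_n$ at $z_1',\ldots,z_j'$. For $j<t$, it follows that $z_i(r')=z_i'$ for all $i\le j+1$. Since $w$ is far from the $z_i(r')$, the induction continues. For $j=t$, the circuit has the same output with $r'$ as with $\tilde A_n$, which proves the claim.

\emph{Finite field queries.} Fix the coins of the machine and answer its sign queries as on $Q$. What remains is a decision tree with $2^{O(T)}$ leaves that evaluates $\tilde A_n$ over finite fields. Fix a leaf. The product $M$ of the characteristics used on its path is at most $2^T$.

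Vanishing at the queried points imposes at most $T$ linear conditions on $u$, over the various prime fields. For all but at most $T$ words $w$, the vector $e_w$ is outside the span of these conditions in every characteristic. Chinese remaindering then gives an integer form $u$ with $u_w=1$ that vanishes at all queried points. The integer points $r$ for which $\tilde A_n=r$ gives the answers on the path form a union of classes modulo $M$. Those for which $\tilde A_n=\mu_w^2+r$ does so form its translate by $u\mu_w-\mu_w^2$. The densities of these two sets in $Q_0$ differ by at most $EM/K$.

The sign queries on the path exclude at most $2T$ further words. Thus, for all but $3T$ words $w$ and uniform $r\in Q_0$, replacing $r$ by $\mu_w^2+r$ lowers the probability that the machine reaches this leaf by at most $E2^T/K$.

Suppose that the machine rejects with probability at least $2/3$ whenever $\tilde A_n=r\in Q_0$, since otherwise we are done. Sum over the rejecting leaves and average over the coins. For random $w$ and $r$, the machine rejects $\tilde A_n=\mu_w^2+r$ with probability at least
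\[\frac23-\frac{3T}{2^n}-\frac{2^{O(T)}E}K>\frac13.\]
So it fails for some $w$ and $r$.
\end{proof}

The coefficients of $\tilde A_n$ constructed here are not bounded in length by one fixed polynomial. This is allowed in the finite field setting of~\cite{AW}, but not in their variant over the integers.

\appendix

\section{Polynomials on slices}\label{app:slices}

We prove the two properties of $H_j$ used in Lemma~\ref{lem:weights}. Over the reals these are the well-known spaces of harmonic multilinear polynomials (see~\cite{FM}). We need them over $\F_p$ with $p>t$.

Let $f$ be a product of $j$ differences on disjoint pairs, and let $I$ be the set of unused indices. Wherever $f\ne0$, each pair contains exactly one $1$, so $\sum_{l\in I}y_l=|y|-j$. For $i\in I$ we obtain
\[|I|\,y_if=(|y|-j)f+\sum_{l\in I\setminus\{i\}}(y_i-y_l)f\ \in\ H_{j+1}+|y|H_{j+1}.\]
If $i\notin I$, then up to sign $f=(y_i-y_{i'})f'$, and $y_if=y_if'-y_iy_{i'}f'$. Wherever $f'\neq0$ we have $y_i+y_{i'}+\sum_{l\in I}y_l=|y|-j+1$. This gives
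\[(|I|+1)\,y_iy_{i'}f'=(|y|-j)\,y_if'+\sum_{l\in I}y_i(y_{i'}-y_l)f'.\]
On the right, $y_i$ only multiplies products that do not use the index $i$, so the first case applies. This proves the first property.

For the second, we use a consequence of Wilson's theorem~\cite{Wilson}. If $p>t$ and $j\le\min(w,t-w)$, the inclusion matrix of $j$-subsets in $w$-subsets of a $t$-set has rank $\binom tj$ over $\F_p$.

A product of exactly $j\ge1$ differences is homogeneous, multilinear and killed by $\sum_i\partial/\partial y_i$. On homogeneous multilinear polynomials of degree $j$, this operator is given by the inclusion matrix of $(j-1)$-subsets in $j$-subsets. Its kernel therefore has dimension $\binom tj-\binom t{j-1}$. Summing over the degrees gives $\dim H_j\le\binom tj$.

On a slice, $|y|$ is constant. By the first property and induction, the restriction of $H_j$ to the slice contains all polynomials of degree at most $j$. For $j\le w\le t-j$, it thus has dimension at least $\binom tj$. Hence $\dim H_j=\binom tj$ and the restriction is injective.

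\end{document}
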